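\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{ex}[tm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathscr A}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\be}{\bar e}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

\title{One lifting lemma and five Hodge-theoretic\\ splittings for projective maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a projective map of complex quasi projective varieties, a relatively ample line bundle determines five splittings of the perverse Leray filtration on intersection cohomology $H$. De Cataldo has proved that all five are isomorphisms of mixed Hodge structures. We give a shorter proof, based on one direct sum decomposition which holds in any Abelian category. The main new point concerns Deligne's third splitting, usually built by successive conjugations. We show that it is the canonical lift of a primitive class, namely the identity, to $\Hom(\Gr H,H)$.
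\end{abstract}

\tableofcontents

\section{Introduction and main theorem}

Consider a projective map $f:X\to Y$ between complex quasi projective varieties and the first Chern class $\eta$ of an $f$-ample line bundle. Write $H$ for the total rational intersection cohomology of $X$, with or without compact supports, and $F$ for the perverse Leray filtration on it. Set $H_p:=F_p/F_{p-1}$ and $H_*:=\bigoplus_pH_p$. A \emph{good splitting} is a filtered isomorphism $H_*\to H$ which is the identity on each graded piece.

Both $H$ and $H_*$ are mixed Hodge structures (MHS). Since extensions of MHS need not split, there is no formal reason for them to be isomorphic. De Cataldo \cite{dC13} has shown that $\eta$ singles out five good splittings which are isomorphisms of MHS:
\begin{equation}\label{five}
\omega_\I,\ \omega_\II,\ \phi_\I,\ \phi_\II,\ \phi_\III\ :\ H_*\xrightarrow{\ \sim\ }H .
\end{equation}
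This paper gives a simpler proof of his theorem, for the same five splittings.

The splittings of type II are by definition dual to those of type I, so three constructions are needed. We obtain them from the identity
\begin{equation}\label{intro}
e^{-k}F_k\;=\;F_{-k}\;\oplus\;\bigcap_{s\ge k}e^{-s}F_{s-1}\qquad(k\ge0),
\end{equation}
where $e^{-s}$ denotes inverse image under $e^s$. It holds for any filtered object with an operator $e$ satisfying hard Lefschetz on the graded pieces. Applied to $(H,\eta)$, it gives the step of the recursion defining $\omega_\I$. It also gives a canonical lift for each primitive class, and so $\phi_\I$. Next, the space of maps $H_*\to H$ carries a Lefschetz operator of its own, $u\mapsto \eta u-u\bar\eta$, where $\bar\eta$ is induced by $\eta$ on $H_*$. For this operator the identity of $H_*$ is a primitive class, and \emph{its canonical lift is $\phi_\III$}.

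The splittings of type $\phi$ are due to Deligne \cite{De94}, who works in a triangulated category. Those of type $\omega$ are due to de Cataldo; compare Van den Bergh's inductive argument \cite{VdB}. The Hodge property of $\phi_\I$ was established geometrically in \cite{dCM09,dC12}. That of the three $\phi$'s also follows by running Deligne's constructions in Saito's category \cite{Sa}. The canonical lifts are those of \cite[Lemme 2.1]{De94}; see also \cite[Lemma 2.4.1]{dC13} and, for vector spaces, \cite[Proposition 2.5.3]{Me}. The descending induction which proves (\ref{intro}) is a recasting of Deligne's. By stating it for subobjects, we dispense with the preliminary splitting, the auxiliary functor and the block matrices used in \cite{dC13} on the way to $\omega_\I$ and $\phi_\I$.

The larger saving is for $\phi_\III$. It is defined by conditions on the conjugate $u^{-1}\eta u$, which are not linear in $u$. In \cite[\S3]{De94} and \cite[\S2.6]{dC13} they are solved by correcting a given splitting one degree at a time; the same scheme is recalled in \cite{dCKS}. Uniqueness then takes a further argument. We replace these conditions by linear ones, for which (\ref{intro}) already gives both existence and uniqueness. The idea was suggested by two results of Deligne: $\phi_\III$ agrees with $\phi_\I$ on primitive classes \cite[Proposition 3.6]{De94}, and it commutes with tensor products \cite[Appendix]{dC13}. Both presuppose the existence of $\phi_\III$, and we use neither. Hard Lefschetz for the adjoint action, which we do use, is also an ingredient of Deligne's construction. We have not found in the literature the description of $\phi_\III$ as a lift of the identity.

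\subsection{The main theorem}

We normalize $F$ by letting $F_p$ be the image in $H$ of the cohomology of ${}^p\tau_{\le p}Rf_*IC_X$, with $IC_X$ perverse. By the decomposition theorem, $H_p$ is the total cohomology of ${}^p\mathcal H^p(Rf_*IC_X)$, with compact supports when appropriate. The decomposition of this perverse sheaf according to supports $Z\subseteq Y$ gives $H_p=\bigoplus_ZH_{p,Z}$.

Our geometric input is the same as that of \cite{dC13}; see \cite[\S6.2]{BBD} for (b), and \cite{Sa} or \cite{dCM05,dC12} for (a) and (c).
\begin{enumerate}
\item[(a)] The $F_p$ form a finite filtration of $H$ by mixed Hodge substructures. Cup product with $\eta$ is a map of MHS $H\to H(1)$ sending $F_p$ into $F_{p+2}(1)$.
\item[(b)] (Relative hard Lefschetz.) For $k\ge0$, the map $\bar\eta^k:H_{-k}\to H_k(k)$ is an isomorphism.
\item[(c)] Each $H_{p,Z}$ is a mixed Hodge substructure of $H_p$, and $\bar\eta$ sends it into $H_{p+2,Z}(1)$.
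\end{enumerate}
For $i\ge0$, let $P_{-i,Z}$ be the kernel of $\bar\eta^{i+1}$ on $H_{-i,Z}$.

\begin{tm}[{\cite[Theorem 1.1.1]{dC13}}]\label{main}
Let $H$ be $I\!H^*(X,\Q)$ or $I\!H_c^*(X,\Q)$. The class $\eta$ determines five good splittings {\rm(\ref{five})}, pairwise distinct in general, which are isomorphisms of filtered MHS. Each of them refines to an isomorphism of filtered MHS
\[
\bigoplus_{0\le j\le i,\ Z}P_{-i,Z}(-j)\ \xrightarrow{\ \sum\bar\eta^j\ }\ H_*\ \xrightarrow{\ \sim\ }\ H,
\]
where the summand $P_{-i,Z}(-j)$ is placed in filtration degree $-i+2j$.
\end{tm}

\begin{proof}
By (a) and (b), $(H,\eta)$ is a Lefschetz pair, in the sense of \S\ref{pairs}, in the $\Q$-linear Abelian category of rational MHS. For a Lefschetz pair in any Abelian category, we construct $\omega_\I,\omega_\II$ in \S\ref{omega} and $\phi_\I,\phi_\II$ in \S\ref{phi12}. We construct $\phi_\III$ in \S\ref{phi3}, for $\Q$-linear categories. All five are filtered isomorphisms in the given category, so here they are isomorphisms of filtered MHS. The refinement follows from the primitive decomposition (\ref{pld}), since $P_{-i}=\bigoplus_ZP_{-i,Z}$ as MHS by (c). Example \ref{example} is a map for which the five are distinct.
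\end{proof}

\section{The five splittings}

\subsection{Lefschetz pairs in an Abelian category}\label{pairs}

Fix an Abelian category $\A$ and an additive autoequivalence $V\mapsto V(1)$, with iterates $V(n)$. Let $V$ be an object with a finite increasing filtration $F$. Put $V_p:=F_p/F_{p-1}$ and $V_*:=\bigoplus_pV_p$, and choose $r\ge0$ with $V_p=0$ for $|p|>r$. Let $e:V\to V(1)$ send each $F_p$ into $F_{p+2}(1)$, and let $\be:V_*\to V_*(1)$ be the induced arrow of degree two. We call $(V,e)$ a \emph{Lefschetz pair} if
\begin{equation}\tag{HL}
\be^k:V_{-k}\longrightarrow V_k(k)\quad\text{is an isomorphism for all }k\ge0 .
\end{equation}

For a subobject $N\subseteq V$, we write $e^{-s}N$ for the inverse image of $N(s)$ under $e^s:V\to V(s)$, and $e^sN$ for the image of $N(-s)$ in $V$. These are again subobjects of $V$. We shall often use the modular law:
\begin{equation}\label{mod}
B\subseteq N\subseteq B\oplus C\quad\Longrightarrow\quad N=B\oplus(N\cap C).
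\end{equation}

A \emph{good splitting} is an arrow $V_*\to V$ which sends each $V_p$ into $F_p$ and induces the identity of $V_p$. By the five lemma and induction on $p$, it maps $\bigoplus_{q\le p}V_q$ isomorphically onto $F_p$. It is thus a filtered isomorphism. To give one is to give a complement to $F_{p-1}$ in $F_p$ for every $p$.

For $i\ge0$, set $P_{-i}:=\Ker\,(\be^{i+1}:V_{-i}\to V_{i+2}(i+1))$. By (HL) for $k=i+2$, we have $V_{-i}=P_{-i}\oplus\be V_{-i-2}$. Iterating, and using (HL) to reach the positive degrees, we get the usual primitive decomposition
\begin{equation}\label{pld}
\textstyle\sum\be^j\ :\ \displaystyle\bigoplus_{0\le j\le i}P_{-i}(-j)\xrightarrow{\ \sim\ }V_* .
\end{equation}

Finally, $(V,e)$ has a dual $(V^o,e^o)$ in the opposite category, with twist $V^o(1):=V(-1)^o$ and filtration $F_pV^o:=(V/F_{-p-1})^o$. For MHS this is the usual dual. Its $p$-th graded piece is $(V_{-p})^o$, so it is a Lefschetz pair. If $\psi$ is a good splitting of $V^o$, then $(\psi^o)^{-1}$ is a good splitting of $V$.

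From now on, $(V,e)$ is a Lefschetz pair.

\subsection{The lifting lemma}

\begin{lm}\label{key}
For $k\ge0$, set $A_k:=\bigcap_{s\ge k}e^{-s}F_{s-1}$. Then $e^{-k}F_k=F_{-k}\oplus A_k$.
\end{lm}

\begin{proof}
The terms with $s>r$ are equal to $V$, so the intersection is finite, and for $k>r$ the claim reads $V=0\oplus V$. Assume the claim for $k+1$, and put $N:=e^{-k}F_{k-1}$. Then
\[
F_{-k-1}\ \subseteq\ N\ \subseteq\ e^{-k-1}F_{k+1}\ =\ F_{-k-1}\oplus A_{k+1},
\]
so $N=F_{-k-1}\oplus A_k$ by (\ref{mod}). The isomorphism in (HL) factors as
\[
F_{-k}/F_{-k-1}\longrightarrow (e^{-k}F_k)/N\lhook\joinrel\longrightarrow V_k(k),
\]
so the first arrow is an isomorphism. Its surjectivity gives $e^{-k}F_k=F_{-k}+N=F_{-k}+A_k$. Its injectivity gives $F_{-k}\cap A_k=F_{-k-1}\cap A_k=0$.
\end{proof}

\begin{cor}\label{lift}
For $i\ge0$, the projection $F_{-i}\to V_{-i}$ maps $F_{-i}\cap A_{i+1}$ isomorphically onto $P_{-i}$. Hence the inclusion $P_{-i}\subseteq V_{-i}$ has a unique lift $\lambda_i:P_{-i}\to F_{-i}$ such that $e^s\lambda_i$ factors through $F_{s-1}(s)$ for all $s>i$.
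\end{cor}

\begin{proof}
The inverse image of $P_{-i}$ in $F_{-i}$ is $F_{-i}\cap e^{-i-1}F_{i+1}$. By Lemma \ref{key} for $k=i+1$ and by (\ref{mod}), it equals $F_{-i-1}\oplus(F_{-i}\cap A_{i+1})$.
\end{proof}

\subsection{The splittings $\omega_\I$ and $\omega_\II$}\label{omega}

These are defined by recursion on $r$. For $r=0$, take the identity. Let $r>0$, and put $K:=F_{r-1}\cap e^{-r}F_{r-1}$. Lemma \ref{key} for $k=r$ reads $V=F_{-r}\oplus e^{-r}F_{r-1}$. By (\ref{mod}),
\begin{equation}\label{FK}
F_p=F_{-r}\oplus(F_p\cap K)\qquad(-r\le p<r).
\end{equation}
By (HL), $e^rF_{-r}$ is a complement to $F_{r-1}$ in $V$, so that
\[
V=F_{-r}\oplus K\oplus e^rF_{-r}.
\]
Let $\pi:V\to K$ be the projection. By (\ref{FK}), the graded pieces of $K$ for the induced filtration are the $V_p$ with $|p|<r$, and $\pi$ is a filtered arrow inducing the identity on them. So $\pi e|_K$ induces $\be$ between these pieces, and $(K,\pi e|_K)$ is a Lefschetz pair with $r$ lowered by one.

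We let $\omega_\I(e)$ be the good splitting with summands $F_{-r}$, $e^rF_{-r}$ and those of $\omega_\I(\pi e|_K)$. If $V_{\pm r}=0$, then $K=V$, so the choice of $r$ is immaterial. We set $\omega_\II(e):=(\omega_\I(e^o)^o)^{-1}$. These are the splittings of \cite[\S2.3]{dC13}, where $K$ is denoted $\Ker\rho$.

\subsection{The first two Deligne splittings $\phi_\I$ and $\phi_\II$}\label{phi12}

Identify $V_*$ with $\bigoplus P_{-i}(-j)$ by (\ref{pld}), and put
\[
\phi_\I(e):=\sum_{0\le j\le i}e^j\lambda_i,\qquad\qquad\phi_\II(e):=(\phi_\I(e^o)^o)^{-1}.
\]
The arrow $e^j\lambda_i$ sends $P_{-i}(-j)$ into $F_{-i+2j}$ and lifts $\be^j$. Hence $\phi_\I$ is a good splitting, and by duality so is $\phi_\II$. The conditions on $\lambda_i$ in Corollary \ref{lift} are those which define the arrow $f_i$ of \cite[Lemma 2.4.1]{dC13}. So these are the splittings of \cite[\S\S2.4, 2.5]{dC13}.

\subsection{The third Deligne splitting $\phi_\III$}\label{phi3}

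Assume now that $\A$ is $\Q$-linear, and consider the rational vector spaces
\[
E:=\bigoplus_{n\in\Z}\Hom_\A(V_*,V_*(n)),\qquad M:=\bigoplus_{n\in\Z}\Hom_\A(V_*,V(n)).
\]
We call $n$ the twist. Under composition, $E$ is an algebra and $M$ is a right $E$-module. Let $E_d\subseteq E$ be spanned by the arrows sending every $V_p$ into $V_{p+d}(n)$, and put $F_dE:=\bigoplus_{c\le d}E_c$. Let $F_dM\subseteq M$ be spanned by the arrows sending every $V_p$ into $F_{p+d}(n)$. Define
\[
\delta y:=\be y-y\be\quad(y\in E),\qquad\qquad Dm:=em-m\be\quad(m\in M).
\]
Composition with any good splitting, for instance $\phi_\I$, is a filtered isomorphism $E\to M$. Therefore the filtration on $M$ is finite and the natural maps $\Gr_dM\to E_d$ are bijective. The operator $D$ sends $F_dM$ into $F_{d+2}M$ and induces $\delta$ on $\Gr M=E$.

\begin{pr}\label{linear}
There is exactly one good splitting $u$ such that
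\begin{equation}\label{lin}
D^su\in F_{s-1}M\qquad\text{for all }s\ge1 .
\end{equation}
\end{pr}

\begin{proof}
We first check that $(M,D)$ is a Lefschetz pair of vector spaces, for the trivial twist. Let $h\in E_0$ be multiplication by $p$ on $V_p$. Using (\ref{pld}), define $\Lambda\in E_{-2}$ by $\Lambda\be^j=j(i-j+1)\be^{j-1}$ on $P_{-i}$, for $0\le j\le i$. Then
\[
[h,\be]=2\be,\qquad[h,\Lambda]=-2\Lambda,\qquad[\be,\Lambda]=h .
\]
Commutators make $E$ an $\mathfrak{sl}_2(\Q)$-module with weight spaces $E_d$, $|d|\le2r$. As the weights are bounded, the Poincar\'e--Birkhoff--Witt theorem shows that every vector lies in a finite dimensional submodule. In such a module the $k$-th power of the raising operator is a bijection from weight $-k$ to weight $k$. So $\delta^k:E_{-k}\to E_k$ is bijective.

Since $\delta1=0$, the identity $1\in E_0=\Gr_0M$ is primitive. By Corollary \ref{lift} for $(M,D)$ and $i=0$, it has a unique lift $u\in F_0M$ satisfying (\ref{lin}). As $D$ is homogeneous for the twist, the component of $u$ of twist zero is another such lift, and so equals $u$. Thus $u$ is an arrow $V_*\to V$ of $\A$ lifting the identity, that is, a good splitting.
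\end{proof}

We set $\phi_\III(e):=u$. In \cite[\S2.6]{dC13}, following Deligne, $\phi_\III$ is defined by condition (\ref{del}) below. It remains to see that the two definitions agree.

\begin{pr}\label{agree}
Let $u$ be any good splitting, and write $u^{-1}eu=\be+x$, where $x=\sum_{d\le1}x_d$ with $x_d\in E_d$. Then {\rm(\ref{lin})} is equivalent to
\begin{equation}\label{del}
\delta^{1-d}x_d=0\qquad\text{for all }d\le1 .
\end{equation}
\end{pr}

\begin{proof}
The element $\delta^nx_d$ has degree $d+2n$, which exceeds $n$ exactly when $n\ge1-d$. So (\ref{del}) says that $\delta^nx\in F_nE$ for all $n\ge0$. On the other hand, (\ref{lin}) says that $D^{n+1}u\in F_nM$ for all $n\ge0$.

We have $Du=ux$ and $D(my)=(Dm)y+m\,\delta y$. By Leibniz's rule,
\[
D^{n+1}u\;=\;u\,\delta^nx\;+\;\sum_{a=1}^n\binom na\,(D^au)\,(\delta^{n-a}x).
\]
Suppose that both conditions hold for all indices smaller than $n$. Then each term of the sum lies in $F_{a-1}M\cdot F_{n-a}E\subseteq F_{n-1}M$. Since $u$ is a filtered isomorphism, $D^{n+1}u\in F_nM$ if and only if $\delta^nx\in F_nE$. We conclude by induction on $n$.
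\end{proof}

\begin{rmk}
If a good splitting $u$ satisfies $eu=u\be$, then all five splittings equal $u$, as in \cite[Proposition 2.6.3]{dC13}. Indeed, $u$ identifies $(V,e)$ with $(V_*,\be)$. For this pair and for its dual, $K=\bigoplus_{|p|<r}V_p$, each $\lambda_i$ is the inclusion, and $D1=0$. So every construction returns the identity.
\end{rmk}

\begin{ex}\label{example}
Let $f:\mathbb P^2\times\mathbb P^2\to\mathbb P^2$ be a projection. Let $y$ and $z$ be the hyperplane classes of the base and of the fiber, and take $\eta=y+z$. With $R:=\Q[y]/(y^3)$, we have
\[
H=R[z]/(z^3),\qquad F_{-2}=F_{-1}=R,\qquad F_0=F_1=R+Rz,\qquad F_2=H .
\]
Let $t:H\to R$ be the coefficient of $z^2$. Then $K=\{v:t(v)=t(\eta^2v)=0\}=R(z-2y)$, and the only non-zero primitive object is $P_{-2}=R$. This gives $\omega_\I$ and $\phi_\I$.

Transposing the constructions, we find that $\phi_\II^{-1}(v)=t(\eta^2v)[1]+t(\eta v)[z]+t(v)[z^2]$. The map $\omega_\II^{-1}$ has the same outer components, while its middle component is the projection onto $H/(R+R\eta^2)\cong H_0$. Finally, the K\"unneth splitting $u$ satisfies $D^su=y^su\in F_0M$, so it is $\phi_\III$. All five maps are $R$-linear and send $[1]$ to $1$. Their other values are:
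\[
\begin{array}{c|cc}
 & [z] & [z^2]\\ \hline
\omega_\I & z-2y & z^2+2yz+y^2\\
\omega_\II & z-2y & z^2+2yz-5y^2\\
\phi_\I & z+y & z^2+2yz+y^2\\
\phi_\II & z-2y & z^2-yz+y^2\\
\phi_\III & z & z^2
\end{array}
\]
No two rows are equal.
\end{ex}

\end{document}
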